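# A bisection proof of Ursescu's openness stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ursescu's theorem says that if multifunctions $F$ and $G$ between Banach spaces have locally closed graphs and are open at every graph point with rates $L$ and $M$, where $LM>1$, then $F-G^{-1}$ is open with rate $L-M^{-1}$. We prove this from the definitions by repeatedly halving an interval. The proof uses no variational principle, regularity criterion or fixed point theorem, and it applies each openness hypothesis exactly once.

## 1. The theorem and its known proofs

Let $X,Y$ be Banach spaces, and let $B(x,r)$ denote an open ball. A multifunction $F:X\rightrightarrows Y$ is **$L$-open at** $(x,y)\in\operatorname{Gr}F$ if
$$B(y,Ls)\subset F(B(x,s))\quad\text{for all sufficiently small }s>0 .$$
How small $s$ must be may depend on $(x,y)$ in an arbitrary way. A set is **locally closed** if each of its points is the centre of a closed ball of positive radius that meets the set in a closed set. For $G:Y\rightrightarrows X$, put
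$$(F-G^{-1})(x)=\{y-z:\ y\in F(x),\ x\in G(z)\}.$$

The following theorem is due to Ursescu [1]. It is the main theorem (Theorem 3.1) of Durea and Strugariu [2].

**Theorem 1.** *Let $F:X\rightrightarrows Y$ and $G:Y\rightrightarrows X$ have locally closed graphs, and let $L,M>0$ satisfy $LM>1$. Suppose that $F$ is $L$-open and $G$ is $M$-open at every point of their respective graphs. Then $F-G^{-1}$ is $(L-M^{-1})$-open and $G-F^{-1}$ is $(M-L^{-1})$-open at every point of their respective graphs.*

In [2] the two differences are also assumed to have nonempty domains, which only excludes a vacuous case.

### Previous proofs

When the openness radii are uniform, results of this kind follow from the Lyusternik–Graves iteration [3, 4, 5]. The difficulty in Theorem 1 is that no uniformity is assumed. An iteration may take ever shorter steps and converge to a point that is not a solution.

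The simplest proof of Theorem 1 that I know is that of [2], whose authors describe it as a more direct and simple version of Ursescu's argument. It applies Ekeland's variational principle [6] to a residual on the joint graph of $F$ and $G^{-1}$, and then shows that a nonzero residual could be improved.

Work on related sum and composition theorems uses Ekeland's principle or error bounds derived from it [7, 8, 9]. Cibulka, Fabian and Kruger [10] give a short proof for the sum of a regular map and a pseudo-Lipschitz map, so their hypotheses are uniform. It rests on a general criterion of the type due to Fabian and Preiss [11] and Ioffe [5]. Such criteria are usually deduced from Ekeland's principle (see [12]). The "long orbit or empty value" principle of Ivanov and Zlateva is an alternative foundation (see [13]).

The standard proofs of these two principles prevent stalling by choosing a nearly optimal step at every stage: either one that nearly minimizes a function, or one of nearly maximal length.

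### What is new

The contribution is a proof that needs neither these principles nor the optimization inside their proofs. It rests on one observation:

> If the residual cannot be lowered across an interval of values at the required rate, then it cannot be lowered at that rate across one of the two halves, from a suitable starting point.

Repeated halving concentrates the failure at a single point, where it contradicts the definition of openness.

Interval halving is classical, as in the Bolzano–Weierstrass theorem and Goursat's lemma. The joint graph, its weighted norm and the final local move are taken from [2]. To my knowledge, their combination with bisection is new. I claim no novelty for the theorem itself.

## 2. The proof

Put $\ell=1/M$, so that $\ell<L$. Let
$$Z=\{(x,y,z)\in X\times Y\times Y:\ y\in F(x),\ x\in G(z)\},$$
and give $X\times Y\times Y$ the complete norm
$$|(x,y,z)|=\max\{\|x\|,\ \|y\|/L,\ \|z\|/\ell\}.$$
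"Within $\delta$" means at distance at most $\delta$ in this norm. We prove the theorem with an explicit radius, which costs nothing extra.

**Theorem 2.** *Let $F:X\rightrightarrows Y$ and $G:Y\rightrightarrows X$ be multifunctions, and let $L,M>0$ with $LM>1$. Let $p_0=(x_0,y_0,z_0)\in Z$ and $\rho>0$. Suppose that*

1. *the set $K=\{p\in Z:|p-p_0|\le\rho\}$ is closed;*
2. *for every $p=(x,y,z)\in Z$ with $|p-p_0|<\rho$, the map $F$ is $L$-open at $(x,y)$ and $G$ is $M$-open at $(z,x)$.*

*Then*
$$B\big(y_0-z_0,(L-\ell)\rho\big)\subset(F-G^{-1})\big(B(x_0,\rho)\big).\tag{1}$$

**Proof.** Let $u$ belong to the left side of (1). Choose $0<c<L-\ell$ and $0<r<\rho$ with $\|y_0-z_0-u\|\le cr$. For $t\ge0$ put
$$Z_t=\{(x,y,z)\in Z:\ \|y-z-u\|\le ct\}.$$
Call a pair $(p,[a,b])$ **bad** if $p\in Z_b$ but no point of $Z_a$ lies within $b-a$ of $p$. We have $p_0\in Z_r$, and it suffices to find a point of $Z_0$ within $r$ of $p_0$. So suppose that $(p_0,[a_0,b_0]):=(p_0,[0,r])$ is bad.

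*Bisect.* Given a bad pair $(p_n,[a_n,b_n])$, let $m$ be the midpoint of $[a_n,b_n]$. If $(p_n,[m,b_n])$ is bad, take it as the next pair. Otherwise some $q\in Z_m$ lies within $b_n-m$ of $p_n$. Then $(q,[a_n,m])$ is bad by the triangle inequality, and we take this as the next pair. In both cases
$$|p_{n+1}-p_n|\le b_n-b_{n+1}.$$

*Pass to the limit.* The intervals shrink to a point $t$. Summing the last inequality shows that the $p_n$ stay in $K$ and converge to a point $p=(x,y,z)\in K$ with $|p-p_n|\le b_n-t$. In particular $|p-p_0|<\rho$. Since $p_n\in Z_{b_n}$, we have $p\in Z_t$. Since every pair is bad, the triangle inequality gives, for every $n$,
$$\text{no point of }Z_{a_n}\text{ lies within }t-a_n\text{ of }p.\tag{2}$$
As $p\in Z_t$, this forces $t>a_n\ge0$.

*Use openness at $p$.* Take $n$ so large that $s=t-a_n>0$ satisfies
$$B(y,Ls)\subset F(B(x,s)),\qquad B(x,s)\subset G(B(z,\ell s)),\qquad \lambda:=\frac{(c+\ell)s}{ct}\le1 .$$
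Put $y'=y-\lambda(y-z-u)$. Then $\|y'-y\|\le(c+\ell)s<Ls$. The first inclusion gives $x'\in B(x,s)$ with $y'\in F(x')$. The second gives $z'\in B(z,\ell s)$ with $x'\in G(z')$. Thus $(x',y',z')\in Z$ lies within $s$ of $p$, and
$$\|y'-z'-u\|\le(1-\lambda)\|y-z-u\|+\|z-z'\|\le(1-\lambda)ct+\ell s=c(t-s)=ca_n .$$
This contradicts (2). ∎

**Proof of Theorem 1.** Every point of $\operatorname{Gr}(F-G^{-1})$ has the form $(x_0,y_0-z_0)$ with $(x_0,y_0,z_0)\in Z$. Since the graphs of $F$ and $G$ are locally closed, $K$ is closed for all sufficiently small $\rho$. Hence (1) holds for all such $\rho$, which is the first assertion. Exchanging $(X,F,L)$ with $(Y,G,M)$ gives the second. ∎

## 3. Why this is simpler

The proof in [2] consists of Ekeland's principle followed by a local improvement argument. Here the local argument is one paragraph, and the principle, together with its proof, is replaced by a halving step and a telescoping sum.

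| | Proof in [2] | Proof above |
|---|---|---|
| Results assumed | Ekeland's principle | None beyond completeness |
| Choice of the next point | Near-minimization over a nested family of sets, inside the standard proof of Ekeland's principle | One yes-or-no question about a half-interval |
| Why the limit point is useful | It minimizes a perturbed residual | It inherits the failure, by the triangle inequality |
| End of the argument | A case split, a normalized direction and a further limit $\varepsilon\to0$ | One inequality |

The saving has a specific source. A variational argument needs only some improving step at each point, but the definition of openness supplies a step of *every* sufficiently small length. Bisection uses this extra information: the interval prescribes the length $s=t-a_n$, and the hypothesis provides a step of that length. This is why no step has to be optimized. The argument is therefore not a proof of Ekeland's principle written out in a special case, and it does not claim to replace that principle in general.

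Nor does the proof presuppose that pointwise openness implies uniform openness. That fact follows from Theorem 2 by taking $\operatorname{Gr}G=\{0\}\times X$ and letting $M\to\infty$.

## 4. The variants of the theorem

The same proof gives the two variants that follow the main theorem in [2].

### Several perturbations ([2, Theorem 3.2])

**Corollary 3.** *Let $F:X\rightrightarrows Y$ and $G_1,\dots,G_k:Y\rightrightarrows X$ have locally closed graphs. Let $M_1,\dots,M_k>0$ and $L>\ell:=\sum_iM_i^{-1}$. Suppose that $F$ is $L$-open at all graph points near $(\bar x,\bar y)\in\operatorname{Gr}F$, and that each $G_i$ is $M_i$-open at all graph points near $(\bar z_i,\bar x)\in\operatorname{Gr}G_i$. Then $F-\sum_iG_i^{-1}$ is $(L-\ell)$-open at $(\bar x,\bar y-\sum_i\bar z_i)$.*

**Proof.** Let $Z$ consist of the tuples $(x,y,z_1,\dots,z_k)$ with $y\in F(x)$ and $x\in G_i(z_i)$ for all $i$. Use the norm
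$$\max\{\|x\|,\ \|y\|/L,\ M_1\|z_1\|,\dots,M_k\|z_k\|\},$$
and let $z$ stand for $\sum_iz_i$. Start at $p_0=(\bar x,\bar y,\bar z_1,\dots,\bar z_k)$ with any sufficiently small $\rho$.

The proof of Theorem 2 is unchanged up to (2). In the last step, require $B(x,s)\subset G_i(B(z_i,s/M_i))$ for each $i$, and choose $z_i'\in B(z_i,s/M_i)$ with $x'\in G_i(z_i')$. The new tuple lies within $s$ of $p$, and $z'=\sum_i z_i'$ satisfies $\|z'-z\|<\ell s$. The final inequality is the same. ∎

### Explicit constants ([2, Theorem 3.3])

Return to the notation of Section 2, with $LM>1$.

**Corollary 4.** *Let $\bar p=(\bar x,\bar y,\bar z)\in Z$, and let $\alpha_i,\beta_i,r_i,s_i>0$ for $i=1,2$. Suppose that*

- *$\operatorname{Gr}F\cap\operatorname{cl}[B(\bar x,\alpha_1)\times B(\bar y,\beta_1)]$ and $\operatorname{Gr}G\cap\operatorname{cl}[B(\bar z,\beta_2)\times B(\bar x,\alpha_2)]$ are closed;*
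- *$F$ is $L$-open at every graph point in $B(\bar x,r_1)\times B(\bar y,s_1)$;*
- *$G$ is $M$-open at every graph point in $B(\bar z,s_2)\times B(\bar x,r_2)$.*

*Put $\varepsilon=\min\{\alpha_1,\alpha_2,\beta_1/L,M\beta_2,r_1,r_2,s_1/L,Ms_2\}$. Then (1) holds for all $p_0\in Z$ and $\rho>0$ with $|p_0-\bar p|+\rho\le\varepsilon$.*

**Proof.** By the choice of $\varepsilon$, the set $\{p\in Z:|p-\bar p|\le\varepsilon\}$ is closed, and both openness conditions hold at each $p\in Z$ with $|p-\bar p|<\varepsilon$. The triangle inequality now gives the hypotheses of Theorem 2. ∎

Taking $p_0=\bar p$ gives the first assertion of [2, Theorem 3.3]. Its second assertion corresponds to taking $\rho<\varepsilon/2$ and
$$p_0\in Z\cap\big[B(\bar x,\varepsilon/2)\times B(\bar y,L\varepsilon/2)\times B(\bar z,\varepsilon/(2M))\big].$$

**A correction.** The arXiv text of [2] prints all three of these radii as $\varepsilon/2$, but the weights cannot be dropped. Take $X=Y=\mathbb R$ and
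$$\operatorname{Gr}F=\{(x,x/4):x\in\mathbb R\}\cup\{(0,1/3)\},\qquad \operatorname{Gr}G=\{0\}\times\mathbb R .$$
Let $\bar p=0$, $L=1/4$, $M=8$ and $\beta_1=s_1=1/4$, and let the other six constants equal $1$. The hypotheses hold with $\varepsilon=1$, and $(0,1/3,0)\in Z$ lies in the unweighted box. However, for $\rho<1/2$ the set
$$(F-G^{-1})(B(0,\rho))=(-\rho/4,\rho/4)\cup\{1/3\}$$
contains no open interval around $1/3$.

## Appendix. The implicit multifunction theorem

The second principal result of [2], Theorem 3.6, is independent of Theorem 1 and needs no completeness. For convenience, here is a condensed form of its proof. No novelty is claimed for this part.

Let $X,P$ be metric spaces and $Y$ a normed space. Let $H:X\times P\rightrightarrows Y$ satisfy $0\in H(\bar x,\bar p)$, and put $S(p)=\{x:0\in H(x,p)\}$. Suppose that $H$ is $c$-open in $x$, uniformly in $p$. This means that, for some $\delta>0$,
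$$B(y,c\rho)\subset H(B(x,\rho),p)$$
whenever $x\in B(\bar x,\delta)$, $p\in B(\bar p,\delta)$, $y\in H(x,p)\cap B(0,\delta)$ and $0<\rho<\delta$.

Put $\gamma=\min\{\delta,c\delta\}$. For such $x,p$ and any $y\in H(x,p)\cap B(0,\gamma)$, letting $\rho$ decrease to $\|y\|/c$ gives $d(x,S(p))\le\|y\|/c$. Hence
$$d(x,S(p))\le c^{-1}d\big(0,H(x,p)\cap B(0,\gamma)\big).\tag{3}$$
The remaining assertions follow from (3).

*Inner semicontinuity.* If $H$ is inner semicontinuous at $(\bar x,\bar p,0)$, then $H(x,p)$ meets $B(0,\gamma)$ for $(x,p)$ near $(\bar x,\bar p)$. For these points the intersection with $B(0,\gamma)$ can be dropped from (3).

*The Lipschitz estimate.* Suppose that $H$ is Lipschitz-like in $p$, uniformly in $x$, with constant $l>0$. For $p,p'$ near $\bar p$ and $x\in S(p')$ near $\bar x$, there is then $y\in H(x,p)$ with $\|y\|\le l\,d(p,p')<\gamma$. So (3) gives $d(x,S(p))\le(l/c)\,d(p,p')$. Thus $S$ is Lipschitz-like around $(\bar p,\bar x)$, with exact bound at most $l/c$.

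*The symmetric statements.* Exchanging $x$ and $p$ in the hypotheses gives the same conclusions for $S^{-1}$. In particular, with $k=l/c$ and some $\eta>0$,
$$d(p,S^{-1}(x))\le k\,d(x,x')\tag{4}$$
whenever $x,x'\in B(\bar x,\eta)$, $p\in B(\bar p,\eta)$ and $x'\in S(p)$. Suppose also that $d(p,\bar p)+2k\,d(x,\bar x)\le k\eta$. Then (4) holds for $x'\notin B(\bar x,\eta)$ too, because
$$d(p,S^{-1}(x))\le d(p,\bar p)+k\,d(x,\bar x)\le k\big(\eta-d(x,\bar x)\big)\le k\,d(x,x').$$
Taking the infimum over $x'\in S(p)$ shows that $S$ is metrically regular around $(\bar p,\bar x)$ with constant $l/c$.

## References

1. C. Ursescu, *Inherited openness*, Rev. Roumaine Math. Pures Appl. 41 (1996), 401–416. Cited here through the account in [2].
2. M. Durea, R. Strugariu, *Openness stability and implicit multifunction theorems. Applications to variational systems*, arXiv:1102.0415.
3. L. M. Graves, *Some mapping theorems*, Duke Math. J. 17 (1950), 111–114.
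4. A. V. Dmitruk, A. A. Milyutin, N. P. Osmolovskii, *Lyusternik's theorem and the theory of extrema*, Russian Math. Surveys 35:6 (1980), 11–51.
5. A. D. Ioffe, *Metric regularity and subdifferential calculus*, Russian Math. Surveys 55 (2000), 501–558.
6. I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.
7. M. Durea, R. Strugariu, *Filling the gap between metric regularity and fixed points: the linear openness of compositions*, arXiv:1101.5959.
8. M. Durea, V. N. Huynh, H. T. Nguyen, R. Strugariu, *Metric regularity of composition set-valued mappings: metric setting and coderivative conditions*, arXiv:1210.4107.
9. V. N. Huynh, H. T. Nguyen, M. Théra, *Metric regularity of the sum of multifunctions and applications*, arXiv:1304.7892.
10. R. Cibulka, M. Fabian, A. Y. Kruger, *On semiregularity of mappings*, arXiv:1711.04420.
11. M. Fabian, D. Preiss, *A generalization of the interior mapping theorem of Clarke and Pourciau*, Comment. Math. Univ. Carolin. 28 (1987), 311–324.
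12. R. Cibulka, *On almost regular mappings*, arXiv:2307.07274.
13. M. Ivanov, D. Kamburova, N. Zlateva, *On Long Orbit Empty Value (LOEV) principle*, arXiv:2407.07189.
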